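\documentclass[11pt,letterpaper]{article}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\alph{subsection}}
\titleformat{\section}[block]{\large\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\scshape}{\thesubsection.}{0.5em}{}

\newtheorem{thm}{Theorem}
\newtheorem{thmout}{Theorem}
\renewcommand{\thethmout}{\Alph{thmout}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathscr{L}^\star}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dhat}{\hat{d}^{\F,\F'}}
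\newcommand{\del}{\partial}
\let\epsilon\varepsilon

\title{\scshape Hausdorff convergence of Lagrangian submanifolds from a mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chass\'e proved that a sequence of Lagrangian submanifolds of uniformly bounded curvature which converges in a $J$-adapted metric, such as the Hofer, spectral or shadow metric, also converges in the Hausdorff metric, provided that the sequence is uniformly tame or that the ambient manifold is a surface. We give one short proof of both cases. It uses neither proviso, and so establishes Cornea's conjecture in every dimension. The argument combines the mean value inequality for subharmonic functions with a length--area estimate on a square.
\end{abstract}

\tableofcontents

\section{Introduction and main result}\label{sec:intro}

The metrics that symplectic topology puts on Lagrangian submanifolds measure areas. Two submanifolds can thus be close in such a metric and far apart as sets, since pushing out a long thin finger costs little area. The tip of that finger is very curved, however, and Cornea conjectured that a curvature bound suffices to turn symplectic convergence into Hausdorff convergence. Chass\'e \cite{Cha23} proved this under an additional tameness hypothesis and, by a separate argument, for curves on surfaces.

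The aim of this note is to give a simpler proof of that theorem. We start from the same holomorphic polygons as \cite{Cha23}, but we estimate them on half-disks of their domain instead of on metric balls of the target. Tameness then plays no role, and surfaces need no special treatment.

\subsection{Notation and definitions}

We work in the setting of \cite{Cha23}. Thus $(M,\omega)$ is a connected symplectic manifold of positive dimension, closed or convex at infinity, and $J$ is a compatible almost complex structure. The metric $g_J=\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$ is complete, its sectional curvature satisfies $|K|\leq K_0$ for some $K_0>0$, and its injectivity radius is at least $r_0>0$. Of these conditions on $g_J$, the main theorem will only use completeness and the upper bound $K\leq K_0$. We write $d_M$ for the Riemannian distance, with $d_M(x,\varnothing)=+\infty$, and $\delta_H$ for the Hausdorff distance.

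\subsubsection*{Riemannian bounds}

Let $\Lag(M)$ be a collection of closed connected Lagrangian submanifolds. For $\Lambda\geq 0$, the subcollection $\Lag_\Lambda(M)$ consists of those $L$ whose second fundamental form satisfies $\|B_L\|\leq\Lambda$. What we need from this bound is that
\[
|\langle\nabla_XX,N\rangle|\leq\Lambda|X|^2|N|
\]
for $X$ tangent and $N$ normal to $L$. One calls $L$ \emph{$\epsilon$-tame} if $d_M\geq\epsilon\min\{1,d_L\}$ on $L\times L$, where $d_L$ is the intrinsic distance. This keeps different sheets of $L$ apart, which a curvature bound does not do.

\subsubsection*{Metrics on collections of Lagrangian submanifolds}

Given a family $\F\subseteq\Lag(M)$, a pseudometric $d^\F$ is \emph{$J$-adapted} if, up to small errors, each point of $L\cup L'$ lies on a $J$-holomorphic polygon of area at most $d^\F(L,L')$ with sides on $L$, $L'$ and members of $\F$. The exact definition is recalled in Subsection \ref{subsec:adapted}. For two families $\F$ and $\F'$, put
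\[
A:=\overline{\bigcup_{F\in\F}F},\qquad A':=\overline{\bigcup_{F'\in\F'}F'},\qquad Z:=A\cap A'.
\]
If $d^\F$ and $d^{\F'}$ are $J$-adapted and $Z$ is discrete, then $\dhat:=\max\{d^\F,d^{\F'}\}$ is called a \emph{$J$-adapted metric}. Infinite distances are allowed.

The examples listed in \cite{Cha23}, for suitable $\Lag(M)$ and $J$, include the Hofer and spectral metrics, where both families are empty, and the shadow metrics. Their polygons come from the work of Barraud and Cornea \cite{BC06}, Kislev and Shelukhin \cite{KS21}, and Biran, Cornea and Shelukhin \cite{BCS21}. Here, as in \cite{Cha23}, the existence of the polygons is the hypothesis of the theorem.

\subsection{Cornea's conjecture}

The following statement is recorded in \cite{Cha23}.

\begin{conj*}[Cornea, 2018]
On $\Lag_\Lambda(M)$, convergence in a $J$-adapted metric implies convergence in $\delta_H$ to the same limit.
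\end{conj*}

We prove it in the following form.

\begin{thmout}\label{thm:main}
Let $\dhat$ be a $J$-adapted metric on $\Lag(M)$, let $L_0\in\Lag(M)$, and let $L_n\in\Lag_\Lambda(M)$ for $n\geq1$. If $\dhat(L_n,L_0)\to0$, then $\delta_H(L_n,L_0)\to0$.
\end{thmout}

The main theorem of \cite{Cha23} consists of two special cases: that where all $L_n$ are $\epsilon$-tame for a common $\epsilon>0$, and that where $\dim M=2$. The first is proved there with a uniform version of Sikorav's monotonicity lemma \cite{Sik94}, which rests on an isoperimetric inequality for arcs and on a lower bound for the injectivity radius of $L_n$. The second requires in addition a Riemannian version of the Moon in a puddle theorem. None of these is used below.

The later papers \cite{CL23,Cha24} keep tameness among their Riemannian bounds. For the spectral metric, Chass\'e and Leclercq \cite[\S4.1]{CL23} also sketch a short argument with Darboux balls, following Joksimovi\'c and Seyfaddini. Its constants depend on charts adapted to the Lagrangian submanifold, so it does not directly give an estimate that is uniform in $n$. We know of no earlier proof of the conjecture without tameness when $\dim M>2$.

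Our proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item View a polygon $u$ of small area $E$ as a map on the strip $\R\times[0,1]$, with its side on $L$ as the bottom edge. A mean value inequality shows that $u$ moves along this edge with speed at most $2\sqrt E$.
\item Every unit square of the strip contains a vertical segment whose image has length at most $\sqrt E$. Each point of the side on $L$ is therefore within $2\sqrt E$ of another side.
\item Consequently, $L_n$ and $L_0$ are close to each other on compact sets that avoid $Z$. Connectedness of $L_n$ takes care of the rest of $M$.
\end{enumerate}

The tools are classical. Step (i) is proved by the maximum point argument known as the Heinz trick (see \cite[\S4.3]{MS12}). It is an instance, with explicit constants, of Wehrheim's mean value inequality for functions with nonlinear bounds on the Laplacian and on the normal derivative \cite{Weh05}. Step (ii) is the length--area argument behind the Courant--Lebesgue lemma. Our contribution is the observation that these two estimates can replace the monotonicity lemma, and that they involve only $K_0$ and $\Lambda$. Both are proved in full.

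\subsection{Structure of the paper}

Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main}. Section \ref{sec:rates} is a complement on the rate of convergence, in which we compare our estimate with the quantitative statements of \cite{Cha23}.

\section{The proof in all dimensions}\label{sec:proof}

From now on, we set
\begin{equation}\label{eqn:R}
R:=\frac{1}{48(\Lambda+\sqrt{K_0})},\qquad\text{so that}\qquad 8K_0R^2+16\Lambda R\leq\frac13.
\end{equation}
Theorem \ref{thm:main} will follow from a one-sided estimate, in which no bound is imposed on $L'$ or on the members of $\F$.

\begin{thm}\label{thm:precise}
Let $d^\F$ be a $J$-adapted pseudometric, $L\in\Lag_\Lambda(M)$ and $L'\in\Lag(M)$. If $d^\F(L,L')<R^2$, then
\[
d_M(x,L'\cup A)\leq2\sqrt{d^\F(L,L')}\qquad\text{for all }x\in L.
\]
\end{thm}

\subsection{\texorpdfstring{$J$}{J}-adapted pseudometrics}\label{subsec:adapted}

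Both definitions below are those of \cite[\S II.a]{Cha23}.

\begin{defn*}
Let $N_0,\dots,N_k$ be pairwise transverse Lagrangian submanifolds. Let $S$ be the closed disk with at most $k+1$ boundary points removed, and call the components $C_0,C_1,\dots$ of $\del S$ its \emph{sides}. A \textbf{$J$-holomorphic polygon} with boundary along $N_0,\dots,N_k$ is a smooth $J$-holomorphic map $u:S\to M$ of finite area $\omega(u):=\int_Su^*\omega$ which sends each side $C_i$ to $N_i$ and converges to an intersection point at each puncture. It \textbf{passes through} a point $x$, lying on $N_i$ and on no other $N_j$, if $x\in u(C_i)$.
\end{defn*}

The order of the $N_i$ will not matter. What does matter is that different sides are assigned to different Lagrangian submanifolds.

\begin{defn*}
A pseudometric $d^\F$ on $\Lag(M)$ is \textbf{$J$-adapted} if, given $L,L'\in\Lag(M)$ and $\delta>0$, one can find $F_1,\dots,F_k\in\F$ such that the following holds. Whenever $\widetilde L,\widetilde L',\widetilde F_1,\dots,\widetilde F_k$ are pairwise transverse, $C^0$- and Hofer-small Hamiltonian perturbations of these submanifolds, through each $x\in\widetilde L\cup\widetilde L'$ passes a nonconstant $J$-holomorphic polygon $u$ with boundary along them and with $\omega(u)\leq d^\F(L,L')+\delta$.
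\end{defn*}

\subsection{A version of the mean value inequality}

Write $z=s+it$ and $D_r^+:=\{|z|\leq r,\ t\geq0\}$. In the next two lemmas, $L$ is a Lagrangian submanifold with $\|B_L\|\leq\Lambda$, and $u:D^+_r\to M$ is a smooth map with $u_t=Ju_s$ and $u([-r,r])\subseteq L$. Its energy density is
\[
e:=|u_s|^2=|u_t|^2=\omega(u_s,u_t).
\]

\begin{lem}\label{lem:density}
With $\Delta=\del_s^2+\del_t^2$, we have
\[
\Delta e\geq-2K_0e^2\quad\text{on }D_r^+,\qquad|\del_te|\leq2\Lambda e^{3/2}\quad\text{on }[-r,r].
\]
\end{lem}

\begin{proof}
Every smooth map $w$ satisfies $|w_s|^2+|w_t|^2=2\omega(w_s,w_t)+|w_t-Jw_s|^2$. As $\omega$ is closed, $\int w^*\omega$ is constant along variations supported in the interior, so $u$ minimizes the Dirichlet energy along any such variation. Hence $u$ is harmonic: $\nabla_su_s=-\nabla_tu_t$. Together with $\nabla_tu_s=\nabla_su_t$, this gives Bochner's inequality
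\[
\tfrac12\Delta e\geq\langle\nabla_s\nabla_su_s+\nabla_t\nabla_tu_s,u_s\rangle
=-\langle(\nabla_s\nabla_t-\nabla_t\nabla_s)u_t,u_s\rangle\geq-K_0e^2.
\]
Along $[-r,r]$, the vector $u_s$ is tangent to $L$, and $u_t=Ju_s$ is normal to $L$ because $L$ is Lagrangian. Differentiating $\langle u_t,u_s\rangle=0$ in $s$, we obtain
\[
\tfrac12|\del_te|=|\langle\nabla_su_t,u_s\rangle|=|\langle u_t,\nabla_su_s\rangle|\leq\Lambda e^{3/2}.\qedhere
\]
\end{proof}

\begin{lem}[Mean value inequality]\label{lem:mean}
If $E:=\int_{D_r^+}e<R^2$, then
\[
(r-|z|)\sqrt{e(z)}\leq2\sqrt E\qquad\text{for all }z\in D_r^+.
\]
\end{lem}

\begin{proof}
Extend $e$ to the disk $\{|z|\leq r\}$ by $e(\bar z)=e(z)$. Let $z_0=s_0+it_0$ be a point where $(r-|z|)\sqrt{e(z)}$ is largest; we may assume that this maximum is positive. Put
\[
m:=\sqrt{e(z_0)},\qquad\rho_0:=\tfrac12(r-|z_0|),\qquad\rho:=\min\{\rho_0,R/m\}.
\]
The maximum is $2m\rho_0$. On the disk $D$ of center $z_0$ and radius $\rho$, we have $r-|z|\geq\rho_0$, and thus $\sqrt e\leq2m$. Lemma \ref{lem:density} then gives $\Delta e\geq-32K_0m^4$ on $D\setminus\R$ and $\del_te(s,0^+)\geq-16\Lambda m^3$ on $D\cap\R$.

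It follows that the continuous function
\[
v(z):=e(z)+8K_0m^4|z-z_0|^2+16\Lambda m^3(|t|-|t_0|)
\]
is subharmonic on $D$. Indeed, $\Delta v\geq0$ off the real axis, and the jump of $\del_tv$ across that axis is $2\del_te(s,0^+)+32\Lambda m^3\geq0$, so that $\Delta v\geq0$ as a distribution. Moreover, $v\leq e+m^2/3$ on $D$, by (\ref{eqn:R}) and $m\rho\leq R$. Therefore,
\[
m^2=v(z_0)\leq\frac1{\pi\rho^2}\int_Dv\leq\frac{2E}{\pi\rho^2}+\frac{m^2}3.
\]
This yields $(m\rho)^2\leq3E/\pi\leq E<R^2$. Hence $\rho=\rho_0$, and $2m\rho_0\leq2\sqrt E$.
\end{proof}

\begin{rem}
The usual proof of this inequality at the boundary \cite[Lemma 4.3.1]{MS12} first changes the metric so that $L$ becomes totally geodesic. Groman and Solomon \cite{GS16} made that construction uniform, assuming tameness and bounds on derivatives of $B_L$, of $J$ and of the curvature. We avoid these assumptions by keeping $g_J$ and allowing a nonzero normal derivative, as in \cite{Weh05}.
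\end{rem}

\begin{prop}\label{prop:polygon}
Let $u$ be a nonconstant $J$-holomorphic polygon of area $E<R^2$, and let $C$ be a side which is sent to a Lagrangian submanifold $L$ with $\|B_L\|\leq\Lambda$. Then $C$ is not the only side, and each $x\in u(C)$ is within distance $2\sqrt E$ of the image of another side.
\end{prop}

\begin{proof}
Suppose that $C$ is the only side. After removing a boundary point if there is no puncture, the domain is conformally the closed upper half-plane. Letting $r\to\infty$ in Lemma \ref{lem:mean} gives $e\equiv0$, contrary to the assumption that $u$ is nonconstant.

Thus $C$ ends at two distinct punctures. Sending them to $\pm\infty$, we identify the domain conformally with $\R\times[0,1]$ minus finitely many points of the top edge, in such a way that $C=\R\times\{0\}$ and $x=u(0,0)$. Lemma \ref{lem:mean}, applied at the center of the half-disk of radius $1$ about $(s,0)$, gives
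\[
|u_s(s,0)|\leq2\sqrt E
\]
whenever $(s,1)$ is not a puncture, and hence for all $s$ by continuity.

The integral of $e$ over the square $[-\frac12,\frac12]\times[0,1]$ is at most $E$. We can therefore choose $s_1\in[-\frac12,\frac12]$ such that $(s_1,1)$ is not a puncture and $\int_0^1e(s_1,t)\,dt\leq E$. Following the bottom edge and then the vertical segment, and using the Cauchy--Schwarz inequality, we get
\[
d_M(x,u(s_1,1))\leq2\sqrt E\,|s_1|+\int_0^1|u_t(s_1,t)|\,dt\leq\sqrt E+\sqrt E.
\]
The point $(s_1,1)$ lies on a side other than $C$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:precise} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
We may assume that $x\notin L'\cup A$. Take $0<\delta<d_M(x,L'\cup A)$ with $d^\F(L,L')+\delta<R^2$, and let $F_1,\dots,F_k$ be as in the definition of a $J$-adapted pseudometric. Keep $\widetilde L=L$. Generic small Hamiltonian perturbations of $L',F_1,\dots,F_k$, moving points by less than $\delta$, make all these submanifolds pairwise transverse, and $x$ then lies on $L$ only. We obtain a nonconstant polygon through $x$ of area at most $d^\F(L,L')+\delta$. One of its sides is assigned to $L$, and the others are sent into the $\delta$-neighborhood of $L'\cup A$. By Proposition \ref{prop:polygon},
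\[
d_M(x,L'\cup A)\leq2\sqrt{d^\F(L,L')+\delta}+\delta.
\]
Now let $\delta\to0$.
\end{proof}

To use both families at once, set $h(x):=\max\{d_M(x,A),d_M(x,A')\}$. This function is continuous, or identically $+\infty$ if a family is empty, and its zero set is $Z$. Applying Theorem \ref{thm:precise} to $\F$ and to $\F'$, we find that
\begin{equation}\label{eqn:key}
\min\{d_M(x,L'),h(x)\}\leq2\sqrt{\dhat(L,L')}\qquad\text{for all }x\in L,
\end{equation}
as soon as $L\in\Lag_\Lambda(M)$ and $\dhat(L,L')<R^2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L_0$ is compact, we may increase $\Lambda$ so that $L_0\in\Lag_\Lambda(M)$. The discrete set $Z$ is countable. Hence there are arbitrarily small $\eta>0$ for which
\[
\Sigma:=\{x\in M\mid d_M(x,L_0)=\eta\}
\]
misses $Z$. Fix such an $\eta$. As $L_0\setminus Z$ is dense in $L_0$, it contains a finite set $P$ whose $\eta$-neighborhood covers $L_0$. By completeness, $\Sigma\cup P$ is compact, so $h\geq c$ on it for some $c\in(0,\eta)$. Let $n$ be so large that $\dhat(L_n,L_0)<\min\{R^2,c^2/4\}$.

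Inequality (\ref{eqn:key}) for $(L,L')=(L_0,L_n)$ gives $d_M(p,L_n)<\eta$ for all $p\in P$. Thus $L_0$ lies in the $2\eta$-neighborhood of $L_n$, and $L_n$ meets the open $\eta$-neighborhood of $L_0$. Inequality (\ref{eqn:key}) for $(L,L')=(L_n,L_0)$ shows that $L_n$ misses $\Sigma$, where its left-hand side would be at least $c$. Being connected, $L_n$ is then contained in the $\eta$-neighborhood of $L_0$. We conclude that $\delta_H(L_n,L_0)\leq2\eta$ for all large $n$.
\end{proof}

\begin{rem}
It is observed in \cite{Cha23} that, for compact $M$, the set $Z$ need only be totally disconnected. The proof above gives this for noncompact $M$ as well. The set $L_0\setminus Z$ is still dense in $L_0$, since $Z$ contains no arc. If $N$ is the open $\eta$-neighborhood of $L_0$, the compact totally disconnected set $Z\cap\overline N$ splits into disjoint compact sets $Z_1\supseteq Z\cap L_0$ and $Z_2\supseteq Z\cap\del N$. Choose an open set $U\supseteq L_0\cup Z_1$ with $\overline U\subseteq N\setminus Z_2$. Its boundary is compact and misses $Z\cup L_0$. By (\ref{eqn:key}), $L_n$ eventually meets $U$ and misses $\del U$, and so lies in $U$.
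\end{rem}

\section{Rates of convergence}\label{sec:rates}

Inequality (\ref{eqn:key}) also bounds $\delta_H$ explicitly, once the size of the set where $h$ is small is known. This is the only place where $r_0$ appears.

\begin{cor}\label{cor:rate}
Let $L,L'\in\Lag_\Lambda(M)$ satisfy $\dhat(L,L')<R^2$, and put $\sigma:=2\sqrt{\dhat(L,L')}$.
\begin{enumerate}[label=(\roman*)]
\item If $\{h\leq\sigma\}$ is empty, then $\delta_H(L,L')\leq\sigma$.
\item If $\{h\leq\sigma\}$ is covered by a locally finite family of disjoint closed balls of radius $\rho<\min\{r_0,R\}$, then $\delta_H(L,L')\leq\sigma+2\rho$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is (\ref{eqn:key}) applied to $(L,L')$ and to $(L',L)$.

For (ii), note first that $L$ lies in no closed ball of radius $\rho$. If it did, with center $p$, Hessian comparison would show that $\frac12d_M(p,\cdot)^2$ has second derivative at least $\frac12-\Lambda\rho>0$ along the unit-speed geodesics of $L$. This is impossible at its maximum on $L$. Now, by (\ref{eqn:key}), $L$ is covered by the given balls and the closed set $V:=\{d_M(\cdot,L')\leq\sigma\}$. A ball that meets $L$ must meet $V$, for otherwise its intersection with $L$ would be a nonempty proper open and closed subset of $L$. So every point of $L$ is within $\sigma+2\rho$ of $L'$, and the same holds with $L$ and $L'$ exchanged.
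\end{proof}

For the Hofer and spectral metrics, part (i) gives
\[
\dhat(L,L')\geq\min\left\{R^2,\tfrac14\delta_H(L,L')^2\right\}\qquad\text{on }\Lag_\Lambda(M).
\]
More generally, suppose that the points of $Z$ are uniformly separated and that $d_M(\cdot,Z)\leq\kappa h$ wherever $h$ is small enough. This holds, for instance, when $\F$ and $\F'$ are finite and transverse to each other. Part (ii) with $\rho=\kappa\sigma$ then gives $\dhat\geq\delta_H^2/(4\kappa+2)^2$ at small distances.

\begin{rem}
As a refinement of its main theorem, \cite{Cha23} states a quadratic inequality of this kind for all families with $Z$ discrete. Its derivation \cite[\S II.c]{Cha23} uses that a point within a given distance of both $A$ and $A'$ is within the same distance of $Z$, which is the condition above with $\kappa=1$. That condition is not automatic: for two tangent curves it fails for every $\kappa$. We have therefore kept it as a hypothesis, and we do not claim the quadratic rate for arbitrary families. Theorems \ref{thm:main} and \ref{thm:precise} do not depend on it.
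\end{rem}

\begin{thebibliography}{Weh05}

\bibitem[BC06]{BC06}
J.-F. Barraud and O. Cornea, \emph{Homotopic dynamics in symplectic topology}, in Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 109--148.

\bibitem[BCS21]{BCS21}
P. Biran, O. Cornea and E. Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque \textbf{426} (2021).

\bibitem[Cha23]{Cha23}
J.-P. Chass\'e, \emph{Convergence and Riemannian bounds on Lagrangian submanifolds}, Internat. J. Math. \textbf{34} (2023); arXiv:2108.00555. Our terminology, section numbers and comments refer to the arXiv version of August 2021.

\bibitem[Cha24]{Cha24}
J.-P. Chass\'e, \emph{Lagrangian metric geometry with Riemannian bounds}, arXiv:2405.19144.

\bibitem[CL23]{CL23}
J.-P. Chass\'e and R. Leclercq, \emph{A H\"older-type inequality for the Hausdorff distance between Lagrangians}, arXiv:2308.16695.

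\bibitem[GS16]{GS16}
Y. Groman and J. P. Solomon, \emph{$J$-holomorphic curves with boundary in bounded geometry}, J. Symplectic Geom. \textbf{14} (2016), 767--809; arXiv:1311.7484.

\bibitem[KS21]{KS21}
A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021), 3257--3350.

\bibitem[MS12]{MS12}
D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem[Sik94]{Sik94}
J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem[Weh05]{Weh05}
K. Wehrheim, \emph{Energy quantization and mean value inequalities for nonlinear boundary value problems}, J. Eur. Math. Soc. \textbf{7} (2005), 305--318; arXiv:math/0405484.

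\end{thebibliography}

\end{document}
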